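\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\db}{\overline{\partial}}
\newcommand{\dom}{\mathcal{D}}

\title{\bf A short proof of spectral convergence on the canonical bundle for degenerating Hermitian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let $g_s$ be Hermitian metrics on a compact complex manifold that degenerate to a Hermitian pseudometric $h$ as $s\to0$. Under a parabolicity assumption and a two-sided bound on $g_s$, Bei proved that the eigenvalues, eigenforms and heat operators of the Hodge-Kodaira Laplacian on the canonical bundle converge to those of the absolute extension associated to $h$. We give a short proof of these theorems under the same hypotheses. Mosco convergence and varying Hilbert spaces are replaced by one elementary inequality for the resolvent, tested on compactly supported $(m,1)$-forms. The discreteness of the limit spectrum is obtained along the way.
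\end{abstract}

\tableofcontents

\section*{Introduction}

A basic problem about a degenerating family of Riemannian manifolds is to decide whether the spectra converge and, if they do, to identify the limit operator. General theories can be found in \cite{CC}, \cite{Fukaya} and \cite{KuSh}. In complex geometry the scalar Laplacian of a degenerating family of projective or K\"ahler manifolds is studied, for instance, in \cite{Yo} and more recently in \cite{Cao}. Our subject is the Hodge-Kodaira Laplacian on the canonical bundle, in the setting of Bei's paper \cite{Bei}.

Let $M$ be a compact complex manifold of complex dimension $m$. Let $h$ be a Hermitian pseudometric, that is, a smooth positive semidefinite Hermitian product on $M$ which is positive definite on a dense open set $A$. Let $g_s$, $s\in(0,1]$, be smooth Hermitian metrics on $M$ and put $g_0:=h$. Throughout the paper we assume that:
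\begin{enumerate}
\item[(H1)] the family $g_s$ is smooth on $A\times[0,1]$;
\item[(H2)] $(A,g_1|_A)$ is parabolic;
\item[(H3)] for some constant $\nu>0$ we have $\nu^{-1}h\leq g_s\leq\nu g_1$ for all $s\in(0,1]$.
\end{enumerate}
Condition (H2) means that there are Lipschitz functions $0\leq\chi_j\leq1$, compactly supported in $A$, with $\chi_j\to1$ almost everywhere on $A$ and $\|d\chi_j\|_{L^2(A,g_1)}\to0$. It is unchanged if $g_1$ is replaced by any other Riemannian metric on $M$.

For $s>0$ let $\Delta_s$ be the unique self-adjoint extension of the Hodge-Kodaira Laplacian of $g_s$ on $\Omega^{m,0}(M)$. Let
$$\Delta_0:=\Delta_{\db,m,0,\mathrm{abs}}=\db_{m,0,\max}^{\,*}\circ\db_{m,0,\max}$$
be the absolute extension on $(A,h|_A)$. As we check in Section \ref{background}, all these operators act on the same Hilbert space $H:=L^2\Omega^{m,0}(A,h|_A)$. The two main results of \cite{Bei}, Th.~0.1 and Th.~0.2 there, are the following.

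\begin{teo}
\label{main}
For each $s\in[0,1]$ the operator $\Delta_s$ has discrete spectrum $0\leq\lambda_1(s)\leq\lambda_2(s)\leq\dots$, listed with multiplicity, and
$$\lim_{s\to0}\lambda_k(s)=\lambda_k(0)\qquad\text{for every }k.$$
Moreover let $s_n\to0$ in $(0,1]$, and for each $n$ let $\{\eta_k(s_n)\}_{k\geq1}$ be any orthonormal basis of $H$ with $\Delta_{s_n}\eta_k(s_n)=\lambda_k(s_n)\eta_k(s_n)$. Then there are a subsequence $\{z_n\}$ of $\{s_n\}$ and an orthonormal basis $\{\eta_k(0)\}_{k\geq1}$ of $H$ with $\Delta_0\eta_k(0)=\lambda_k(0)\eta_k(0)$ such that $\eta_k(z_n)\to\eta_k(0)$ in $H$ for every $k$.
\end{teo}

\begin{teo}
\label{heat}
The operators $e^{-t\Delta_s}$, $t>0$, $s\in[0,1]$, are trace class, and for every $t_0>0$
$$\lim_{s\to0}\ \sup_{t\geq t_0}\Tr\left|e^{-t\Delta_s}-e^{-t\Delta_0}\right|=0.$$
\end{teo}

In \cite{Bei} Th.~\ref{main} is deduced from the Kuwae-Shioya theory of quadratic forms on varying Hilbert spaces \cite{KuSh}. Nine preparatory propositions, which also draw on \cite{Bei18}, establish asymptotic compactness and Mosco convergence. The main work is to extract weak limits of $\db\omega_n$ in the varying spaces $L^2\Omega^{m,1}(A,g_{s_n}|_A)$, to identify them, and to prove lower semicontinuity of the energy. The later paper \cite{Bei24}, on Green operators for bundle-valued $(m,q)$-forms, is based on the same theory. We know of no other proof.

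The proof given here needs neither that theory nor any weak limit. It rests on one observation. Compactly supported forms need not be a core for $\Delta_0$, but they are always a core for $\db_{m,0,\max}^{\,*}$, by the definition of the maximal extension, and this is enough. Indeed put $R_s:=(\id+\Delta_s)^{-1}$, take $f\in H$ and let $\alpha:=\db R_0f$. The Cauchy-Schwarz inequality gives
$$\limsup_{s\to0}\|R_sf-R_0f\|^2\leq\|\db_{m,0,\max}^{\,*}(\alpha-\phi)\|^2+\nu\|\alpha-\phi\|^2\qquad\text{for all }\phi\in\Omega^{m,1}_c(A),$$
with all norms taken with respect to $h$, and the infimum of the right-hand side is zero. Rellich's theorem then turns strong convergence into $\|R_s-R_0\|\to0$, from which Th.~\ref{main} is read off. Th.~\ref{heat} follows by dominated convergence for a series.

The individual tools are known, and our contribution is only this shorter route. The resolvent inequality, Prop.~\ref{ps}, is a form of the Prager-Synge estimate \cite{PS} used in numerical analysis; Anjam and Pauly \cite{AP} prove a sharper identity for arbitrary closed operators. Our use of it is a first-order variant of the principle that convergence on a core implies strong resolvent convergence \cite[Section VIII.7]{RS}. The passage to norm convergence, Prop.~\ref{cc}, goes back to Anselone and Palmer \cite{AnPa}. The comparison of norms, the use of cutoff functions and the eigenvalue bound \eqref{lower} also appear in \cite{Bei18} and \cite{Bei}. We prove all of these below. We take for granted only textbook Hilbert space theory and the two facts of elliptic theory on compact manifolds stated in Section \ref{background}.

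The first section contains the geometric preliminaries and the second the two Hilbert space propositions. The theorems are proved in the third section. The last section, which is not needed for them, recovers the applications to zeta functions and heat kernels and recalls the main example.

\section{Background material}
\label{background}

We use two classical facts about a compact Hermitian manifold $(M,g)$, see e.g.\ \cite{Gilkey}.
\begin{enumerate}
\item[(E1)] If $\omega$ is an $L^2$ form of type $(m,0)$ and the distribution $\db\omega$ on $M$ lies in $L^2$, then $\omega\in W^{1,2}$ and $\|\omega\|_{W^{1,2}}\leq c\,(\|\omega\|_{L^2}+\|\db\omega\|_{L^2})$, with $c$ independent of $\omega$. The inclusion $W^{1,2}\hookrightarrow L^2$ is compact.
\item[(E2)] The Hodge-Kodaira Laplacian is essentially self-adjoint on $\Omega^{m,0}(M)$, and its eigenvalues satisfy Weyl's law $\lambda_k\sim c'k^{1/m}$ with $c'>0$.
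\end{enumerate}

For $s\in[0,1]$ we write $\|\cdot\|_s$ for the norm of $L^2\Omega^{m,1}(A,g_s|_A)$, allowing the value $\infty$. The norm of $H$ and the operator norm on $H$ are both written $\|\cdot\|$.

\begin{prop}
\label{norms}
For every $s\in[0,1]$ we have $L^2\Omega^{m,0}(A,g_s|_A)=H$ with the same inner product, and every measurable $(m,1)$-form $\alpha$ on $A$ satisfies
\begin{equation}
\label{compare}
\nu^{-1}\|\alpha\|_1^2\leq\|\alpha\|_s^2\leq\nu\|\alpha\|_0^2.
\end{equation}
\end{prop}

\begin{proof}
Let $g,g'$ be Hermitian metrics on $A$. At a given point choose a $g$-unitary coframe $\theta_1,\dots,\theta_m$ of type $(1,0)$ in which $g'$ is diagonal, with eigenvalues $a_1,\dots,a_m$ relative to $g$. Put $\theta:=\theta_1\wedge\dots\wedge\theta_m$. Passing from $g$ to $g'$ multiplies the volume form by $a_1\cdots a_m$ and divides $|\theta|^2$ by the same number. Hence, for $\alpha=\sum_j\alpha_j\,\theta\wedge\overline{\theta}_j$,
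$$|\theta|^2_{g'}\dvol_{g'}=|\theta|_g^2\dvol_g,\qquad|\alpha|^2_{g'}\dvol_{g'}=\sum_ja_j^{-1}|\alpha_j|^2\dvol_g.$$
The first identity gives the first claim. The second shows that $g'\leq\nu g$ implies $|\alpha|_g^2\dvol_g\leq\nu|\alpha|^2_{g'}\dvol_{g'}$. Apply this to $g_s\leq\nu g_1$ and to $h\leq\nu g_s$, which by (H1) hold on $A$ for $s=0$ as well.
\end{proof}

For $s\in[0,1]$ let $\vartheta_s$ be the formal adjoint of $\db$ with respect to $g_s$, with domain $\Omega_c^{m,1}(A)$. The maximal extension of $\db$ on $(A,g_s|_A)$ is by definition
$$D_s:=\vartheta_s^*:H\longrightarrow L^2\Omega^{m,1}(A,g_s|_A).$$
In particular $\Delta_0=D_0^*D_0$. Since $D_s^*=\vartheta_s^{**}$,
\begin{equation}
\label{core}
D_s^*\text{ is the closure of }\vartheta_s.
\end{equation}
Concretely, $D_s\omega$ is the distribution $\db\omega$ on $A$, which does not depend on the metric, and $\omega\in H$ lies in the domain $\dom(D_s)$ exactly when this distribution is a form with $\|\db\omega\|_s<\infty$. So \eqref{compare} gives
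\begin{equation}
\label{domains}
\dom(D_0)\subset\dom(D_s)\subset\dom(D_1).
\end{equation}
Parabolicity is used only in the next proposition.

\begin{prop}
\label{removable}
The set $M\setminus A$ has measure zero, so that $H=L^2\Omega^{m,0}(M,g_s)$ for $s>0$. Moreover $\Delta_s=D_s^*D_s$ for all $s\in[0,1]$, and
$$C:=\{\omega\in\dom(D_1):\ \|\omega\|\leq1,\ \|\db\omega\|_1^2\leq\nu\}$$
is relatively compact in $H$.
\end{prop}

\begin{proof}
Extend the functions $\chi_j$ by zero. In $L^2(M,g_1)$ we have $\chi_j\to\mathbf{1}_A$ and $d\chi_j\to0$. Thus $d\mathbf{1}_A=0$ as a distribution, and $\mathbf{1}_A$ is almost everywhere constant on each component of $M$. The constant is $1$ because $A$ is open and dense.

Let $s>0$ and $\omega\in\dom(D_s)$. As $\chi_j$ has compact support in $A$, the identity
$$\db(\chi_j\omega)=\chi_jD_s\omega+\db\chi_j\wedge\omega$$
holds in the sense of distributions on $M$. The last term tends to $0$ in $L^1$ by the Cauchy-Schwarz inequality. Letting $j\to\infty$ we get $\db\omega=D_s\omega$ on all of $M$.

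For $s=1$ this and (E1) show that $C$ is relatively compact. For any $s>0$ it says that every smooth $(m,1)$-form on $M$ lies in $\dom(D_s^*)$, and that $D_s^*$ acts on it as the formal adjoint of $\db$. So $D_s^*D_s$ is a self-adjoint extension of the Hodge-Kodaira Laplacian on $\Omega^{m,0}(M)$, and it equals $\Delta_s$ by (E2).
\end{proof}

\section{Functional analytic tools}

In this section $H$ and $H'$ are arbitrary Hilbert spaces. Recall that if $T:H\to H'$ is closed and densely defined, then $T^*T$ is self-adjoint and non-negative, so $(\id+T^*T)^{-1}$ is self-adjoint, positive and of norm at most $1$.

\begin{prop}
\label{ps}
Let $T:H\to H'$ be closed and densely defined and let $R:=(\id+T^*T)^{-1}$. For all $f\in H$, $v\in\dom(T)$ and $\phi\in\dom(T^*)$,
$$\|Rf-v\|^2+\|T(Rf-v)\|^2\leq\|f-v-T^*\phi\|^2+\|\phi-Tv\|^2.$$
\end{prop}

\begin{proof}
Put $w:=Rf-v$. Since $\langle Rf,w\rangle+\langle TRf,Tw\rangle=\langle f,w\rangle$ and $\langle T^*\phi,w\rangle=\langle\phi,Tw\rangle$, we have
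$$\|w\|^2+\|Tw\|^2=\langle f-v-T^*\phi,w\rangle+\langle\phi-Tv,Tw\rangle.$$
Now apply the Cauchy-Schwarz inequality in $H\oplus H'$.
\end{proof}

\begin{prop}
\label{cc}
Let $R_s$, $s\in[0,1]$, be self-adjoint operators on $H$ of norm at most $1$, all mapping the closed unit ball into one relatively compact set $C$. If $R_sf\to R_0f$ as $s\to0$ for every $f\in H$, then $\|R_s-R_0\|\to0$.
\end{prop}

\begin{proof}
The maps $E_s:=R_s-R_0$ are $2$-Lipschitz and tend to $0$ pointwise, hence uniformly on $C$. For $\|f\|\leq1$,
\[
\|E_sf\|^2=\langle E_sR_sf-E_sR_0f,f\rangle\leq2\sup_{u\in C}\|E_su\|.\qedhere
\]
\end{proof}

\section{Spectral convergence on the canonical bundle}

We return to the setting of the introduction. By Prop.~\ref{removable} the resolvent $R_s=(\id+\Delta_s)^{-1}$ equals $(\id+D_s^*D_s)^{-1}$ for every $s\in[0,1]$.

\begin{teo}
\label{resolvent}
Each $R_s$, $s\in[0,1]$, maps the closed unit ball of $H$ into the set $C$ of Prop.~\ref{removable}, and is therefore compact. Moreover $\|R_s-R_0\|\to0$ as $s\to0$.
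\end{teo}

\begin{proof}
We apply Prop.~\ref{ps} twice with $T=D_s$. The choice $v=0$, $\phi=0$ gives $\|R_sf\|^2+\|\db R_sf\|_s^2\leq\|f\|^2$. Together with \eqref{compare} and \eqref{domains} this proves the first claim.

Now fix $f\in H$ and choose $v:=R_0f$, which lies in $\dom(D_s)$ by \eqref{domains}. The form $\alpha:=\db v$ lies in $\dom(D_0^*)$ and $f-v=D_0^*\alpha$. For any $\phi\in\Omega_c^{m,1}(A)$, Prop.~\ref{ps} and \eqref{compare} give
$$\|R_sf-R_0f\|^2\leq\|D_0^*\alpha-\vartheta_s\phi\|^2+\nu\|\alpha-\phi\|_0^2.$$
By (H1) the coefficients of $\vartheta_s$ converge to those of $\vartheta_0$ uniformly on the compact set $\supp\phi$. Hence $\vartheta_s\phi\to\vartheta_0\phi$ in $H$ and
$$\limsup_{s\to0}\|R_sf-R_0f\|^2\leq\|D_0^*\alpha-\vartheta_0\phi\|^2+\nu\|\alpha-\phi\|_0^2.$$
By \eqref{core} the right-hand side can be made arbitrarily small by the choice of $\phi$. Thus $R_sf\to R_0f$, and Prop.~\ref{cc} gives convergence in norm.
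\end{proof}

\begin{proof}[Proof of Th.~\ref{main}]
Since $R_s$ is compact, $\Delta_s$ has discrete spectrum. The $k$-th largest eigenvalue of $R_s$ is $(1+\lambda_k(s))^{-1}$, so the max-min principle gives
$$\left|(1+\lambda_k(s))^{-1}-(1+\lambda_k(0))^{-1}\right|\leq\|R_s-R_0\|.$$
Hence $\lambda_k(s)\to\lambda_k(0)$. The eigenforms satisfy
\begin{equation}
\label{eigen}
\eta_k(s_n)=(1+\lambda_k(s_n))\,R_{s_n}\eta_k(s_n),
\end{equation}
where the scalar factor converges and $R_{s_n}\eta_k(s_n)\in C$. A diagonal argument therefore yields a subsequence $\{z_n\}$ along which, for every $k$, $\eta_k(z_n)$ converges in $H$ to some $\eta_k(0)$. These limits are orthonormal. Passing to the limit in \eqref{eigen} we get $\eta_k(0)=(1+\lambda_k(0))R_0\eta_k(0)$, that is, $\Delta_0\eta_k(0)=\lambda_k(0)\eta_k(0)$. As the $\lambda_k(0)$ list all eigenvalues of $\Delta_0$ with multiplicity, each eigenspace contains as many of the $\eta_k(0)$ as its dimension. So they form an orthonormal basis of $H$.
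\end{proof}

We turn to the heat operators. For every $s\in[0,1]$,
\begin{equation}
\label{kernel}
\ker\Delta_s=\ker D_s=\{\omega\in H:\ \db\omega=0\text{ on }A\},
\end{equation}
so the kernel does not depend on $s$. Moreover $\lambda_k(s)$ is the minimum, over the $k$-dimensional subspaces $V\subset\dom(D_s)$, of $\max\{\|\db\omega\|_s^2:\omega\in V,\ \|\omega\|=1\}$. By \eqref{compare} and \eqref{domains} it follows that
\begin{equation}
\label{lower}
\lambda_k(s)\geq\lambda_k(1)/\nu\qquad\text{for all }k\geq1,\ s\in[0,1].
\end{equation}

\begin{proof}[Proof of Th.~\ref{heat}]
By (E2) the series $\sum_ke^{-t\lambda_k(1)/\nu}$ converges for $t>0$, so $e^{-t\Delta_s}$ is trace class by \eqref{lower}. For each $k$,
$$\delta_k(s):=\sup_{t\geq t_0}\left|e^{-t\lambda_k(s)}-e^{-t\lambda_k(0)}\right|\longrightarrow0\qquad\text{as }s\to0.$$
Indeed, if $\lambda_k(0)=0$ then $\delta_k(s)=0$ by \eqref{kernel}. Otherwise use Th.~\ref{main} and the mean value estimate $|e^{-ta}-e^{-tb}|\leq|a-b|/\min\{a,b\}$, valid for $a,b,t>0$.

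It suffices to show that every sequence $s_n\to0$ has a subsequence along which the asserted limit holds. Choose eigenbases and a subsequence $\{z_n\}$ as in Th.~\ref{main}. For a unit vector $u$ let $P_u:=\langle\cdot,u\rangle u$. Then $P_u-P_v=\langle\cdot,u\rangle(u-v)+\langle\cdot,u-v\rangle v$ has trace norm at most $2\|u-v\|$. Since $e^{-t\Delta_s}=\sum_ke^{-t\lambda_k(s)}P_{\eta_k(s)}$, we obtain
$$\sup_{t\geq t_0}\Tr\left|e^{-t\Delta_{z_n}}-e^{-t\Delta_0}\right|\leq\sum_{k\geq1}\left(\delta_k(z_n)+2e^{-t_0\lambda_k(0)}\|\eta_k(z_n)-\eta_k(0)\|\right).$$
The $k$-th term tends to $0$ as $n\to\infty$, and by \eqref{lower} it is at most $5e^{-t_0\lambda_k(1)/\nu}$. By dominated convergence the sum tends to $0$.
\end{proof}

\section{Applications and examples}

The convergence of zeta functions and heat kernels, see \cite[Th.~3.3 and Th.~3.4]{Bei}, now takes a few lines. Let $\ell$ be the dimension of the common kernel \eqref{kernel} and put $\zeta_s(x):=\sum_{k>\ell}\lambda_k(s)^{-x}$. Let $K_A$ be the canonical bundle of $A$, and let $p_s(t)$ be the integral kernel of $e^{-t\Delta_s}$ with respect to $\dvol_h$.

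\begin{cor}
As $s\to0$:
\begin{enumerate}
\item $\zeta_s\to\zeta_0$ uniformly on compact subsets of $\{x\in\mathbb{C}:\mathrm{Re}(x)>m\}$;
\item for every $t_0>0$, $p_s(t)\to p_0(t)$ in $L^2(A\times A,K_A\boxtimes K_A^*)$, with the metrics induced by $h$, uniformly for $t\geq t_0$.
\end{enumerate}
\end{cor}

\begin{proof}
Each term of $\zeta_s$ converges locally uniformly by Th.~\ref{main}. Let $a>m$. For the indices $k$ with $\lambda_k(1)\geq\nu$, which are all but finitely many, \eqref{lower} gives $|\lambda_k(s)^{-x}|\leq(\nu/\lambda_k(1))^a$ on $\{\mathrm{Re}(x)\geq a\}$. This bound is summable by (E2), which proves the first point. The second follows from Th.~\ref{heat}, because the $L^2$ norm of a kernel is the Hilbert-Schmidt norm of the operator, and this is at most the trace norm.
\end{proof}

We end with the motivating example, taken from \cite[Section 4]{Bei}. Let $X$ be a compact irreducible Hermitian complex space, for instance a projective variety with the Fubini-Study metric. Let $\pi:M\to X$ be a resolution of singularities such that the preimage of the singular set is a normal crossing divisor. Let $A$ be the complement of this divisor and $h$ the pull-back of the metric of $X$. Given a Hermitian metric $g$ on $M$, put $g_s:=(1-s)h+sg$. Then (H1) is clear, (H2) is the known parabolicity of the complement of a normal crossing divisor, and (H3) holds for any $\nu\geq1$ with $h\leq\nu g$. So all the results above apply to this family.

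\end{document}
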